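\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\bprf}{\noindent{\bf Proof}.\hspace{2mm}}
\newcommand{\eprf}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\B}{{\sf B}}
\newcommand{\KP}{{\sf KP}}
\newcommand{\T}{{\sf T}}
\newcommand{\Rf}{{\rm Ref}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\TI}{{\rm TI}}
\newcommand{\calh}{{\cal H}}
\newcommand{\calk}{{\cal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact conservations of first-order reflections, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $N,k\geq 1$, the $\Pi_{N+1}$-theorems of $\Pi_{N+1}$-reflection with
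$\in$-induction for $\Pi_{N+k}$-formulas are axiomatized by the iterations of the
$\Pi_N$-recursively Mahlo operation of length below $\omega_{k+1}(\Omega+1)$,
and this bound is exact. We also determine the transitive sets in which the operation
can be iterated along all wellfounded $\Sigma_1$-relations. The least $L_\kappa$
among them is the least $\Pi_{N+1}$-reflecting one.
\end{abstract}

\section{Introduction}

A weakly compact cardinal is a limit of greatly Mahlo cardinals, cf.\ \cite{BTW}.
So iterating the Mahlo operation along every well ordering of $\kappa$ does not make
$\kappa$ weakly compact. We study the same comparison for the reflecting ordinals of
Richter and Aczel \cite{RA}, where the outcome is different. We begin with
terminology. Our reference for admissible sets and for the Kripke--Platek set theory
$\KP\omega$ is \cite{Barwise}.

A \emph{prenex formula of depth $j$} consists of $j$ alternating unbounded quantifiers
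followed by a $\Delta_0$-formula. It is $\Pi_j$ or $\Sigma_j$ according to its first
quantifier, and is negated by de Morgan's laws. These are L\'evy's classes, with no
built-in closure under bounded quantifiers. Except inside derivations and search trees,
we identify formulas which are equivalent in the following base theory.

Let $\B$ be a $\Pi_2$-sentence expressing Extensionality, Foundation for sets, closure
under the basic rudimentary functions, the existence of $\omega$, and the totality of the
primitive recursive (p.r.) set functions \cite{JK}. The last clause says that every index
has a computation at every argument. $\B$ is provable in $\KP\omega$, and the proof needs
$\in$-induction only for $\Pi_2$-formulas. Transitive models of $\B$ are called
\emph{good}, and $P,Q,R$ range over good sets.

The following standard facts are available in $\B$. Each p.r.\ function, with $\omega$
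allowed as a constant, is $\Delta_1$, obeys its defining equations and is absolute for good
sets. Separation and $\in$-induction hold for p.r.\ predicates. Satisfaction in sets is
p.r., and so for $i\geq1$ truth of $\Pi_i$-sentences with parameters is $\Pi_i$.

A \emph{$P$-sentence} is a sentence with parameters from $P$. When we write
$Q\models\vphi$, it is understood that $Q$ contains the parameters of $\vphi$.
For $i\geq1$ and a class ${\cal X}$ of good sets, the \emph{$\Pi_i$-recursively Mahlo
operation} is given by
\[
P\in RM_i({\cal X}):\Leftrightarrow
\mbox{each $\Pi_i$ $P$-sentence true in $P$ holds in some }Q\in{\cal X}\cap P.
\]
Such a $P$ reflects any finite set of true $\Sigma_{i+1}$ $P$-sentences to a single
$Q\in{\cal X}\cap P$ which includes a prescribed finite subset of $P$: choose witnesses
and use the truth definition. If ${\cal X}$ is the class of all good sets, we write $RM_i$,
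and call its members \emph{$\Pi_i$-reflecting}.

Let $N\geq1$, let $\prec$ be given by a $\Sigma_1$-formula, and let $\chi$ be a
$\Pi_{N+1}$-sentence, both possibly with parameters. By $\in$-recursion, put
$P\in RM_N(a;\prec)[\chi]$ iff $P$ contains $a$ and the parameters, $P\models\chi$, and
\[
\forall b\in P\,\bigl(P\models b\prec a\ \to\ P\in RM_N(RM_N(b;\prec)[\chi])\bigr).
\]
We omit $[\chi]$ when $\chi$ is trivially true. This relation is p.r. Reading $V$ for $P$
in the definition therefore gives a $\Pi_{N+1}$-formula $V\in RM_N(a;\prec)[\chi]$, and
$\B$ proves
\begin{equation}\label{eq:abs}
P\models\bigl(V\in RM_N(a;\prec)[\chi]\bigr)\ \leftrightarrow\ P\in RM_N(a;\prec)[\chi].
\end{equation}
For $N\geq2$ the restriction to good sets is immaterial, as $\B$ can be reflected along
with any $\Pi_N$-sentence.

The symbol $\Omega$ stands for the order type of the ordinals. As in \cite{consv},
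`ordinals' below $\eps_{\Omega+1}$ are coded by Cantor normal forms over $\Omega$ and the
ordinals. We call the codes \emph{notations}, and identify ordinals with their codes.
Their ordering $<$ and their arithmetic are p.r. For an epsilon number $\rho$, substituting
$\rho$ for $\Omega$ maps the notations with constituents below $\rho$ isomorphically onto
$\eps_{\rho+1}$. Hence $\B$ proves the usual arithmetical laws, and proves that the
notations in a good set are ordered like an ordinal. A \emph{closed term} is a notation
built from $0$ and $\Omega$ by $+$ and $\alpha\mapsto\omega^\alpha$. We write
$RM_N^\alpha[\chi]$ for $RM_N(\alpha;<)[\chi]$. Put $\omega_0(\alpha)=\alpha$ and
$\omega_{n+1}(\alpha)=\omega^{\omega_n(\alpha)}$, and define $2_n(\alpha)$ likewise.

Let $\KP\Pi_{N+1}$ be $\KP\omega$ with the $\Pi_{N+1}$-reflection schema.

\begin{theorem}\label{th:arai}{\rm (Arai \cite{consv}.)}
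If $N\geq2$, then $\KP\Pi_{N+1}$ has the same $\Pi_{N+1}$-theorems as
$\KP\omega+\{V\in RM_N^{\omega_n(\Omega+1)}:n<\omega\}$.
\end{theorem}

Behind this theorem is Arai's question \cite{LMPS,consv} of how long $RM_N$ can be
iterated in a $\Pi_{N+1}$-reflecting universe. Theorem \ref{th:arai} has full Foundation
on both sides, and does not tell what length corresponds to a given amount of induction.
Nor does it tell whether longer iterations capture the reflecting sets themselves.
We answer both questions.

Theorem \ref{th:main} gives the exact length for each $\Pi_n$-fragment of induction, on
sets or on natural numbers. It covers all $N\geq1$, allows any $\Pi_{N+1}$ side hypothesis,
and has the single sentence $\B$ as its base. Theorem \ref{th:arai} is a consequence of its
top case. Theorem \ref{th:converse} then removes every bound on the length and identifies
the sets which survive all iterations. In particular the least `recursively greatly Mahlo'
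ordinal is the least $\Pi_3$-reflecting ordinal.

Let us mention the closest earlier work. Arai \cite{Mahlo} extends Theorem \ref{th:arai}
to lower formula classes through ramified iterations, again with full Foundation.
The model for results of this kind is Schmerl's formula in arithmetic \cite{Schmerl}.
For $N=1$, Rathjen \cite{Rathjen92} analyses $\KP\omega$ with restricted Foundation by
collapsing functions, and Pakhomov \cite{Pakhomov} has presented an analysis of
$\KP\omega$ by iterated provability reflection. In second order arithmetic, Suzuki
\cite{Suzuki} reduces $\beta_n$-model reflection to its finite iterations. That is the
analogue of the case $k=0$ in Theorem \ref{th:main} and Corollary \ref{cor:classes}.
The proof of Theorem \ref{th:converse} uses a search tree in the manner of Sch\"utte's
deduction chains and Girard's $\beta$-completeness theorem \cite{Girard}.
Freund \cite{Freund} used such trees to show that first-order reflection is equivalent to
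induction along wellfounded classes.

\section{Conservation}\label{sect:cons}

Fix $N\geq1$. For a formula $F(u)$ let
\[
F^*(u):\equiv\exists z(z\mbox{ is transitive}\land u\in z\land F^z(u)),
\]
and let $\Rf_{N+1}$ be the schema $F(u)\to F^*(u)$ for $F\in\Pi_{N+1}$. Since $\B$ can be
included in $F$, a good set satisfies $\Rf_{N+1}$ iff it is in $RM_{N+1}$.
For $\mu\in\{\omega,\Omega\}$, let $\Ind(\mu,\Pi_n)$ be the schema
\[
\forall\xi<\mu\,(\forall\eta<\xi\,\vphi(\eta)\to\vphi(\xi))\to\forall\xi<\mu\,\vphi(\xi)
\qquad(\vphi\in\Pi_n),
\]
where $\xi,\eta$ range over ordinals and parameters are allowed. By passing to ranks,
$\Ind(\Omega,\Pi_n)$ is equivalent to $\in$-induction for $\Pi_n$-formulas.

\begin{definition}{\rm
For $\mu\in\{\omega,\Omega\}$ and $k\leq\omega$ let
\[
\T_N(\mu,k):=\B+\Rf_{N+1}+\Ind(\mu,\Pi_{N+k}),
\]
where $k=\omega$ means induction for all formulas. Let $\Lambda(\mu,k)$ be as follows.
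\[
\begin{array}{c|ccc}
 & k=0 & 1\leq k<\omega & k=\omega\\ \hline
\mu=\omega & \omega & \omega_{k+1}(1) & \eps_0\\
\mu=\Omega & \omega & \omega_{k+1}(\Omega+1) & \eps_{\Omega+1}
\end{array}
\]
}\end{definition}

As $\Rf_2$ implies $\Delta_0$-Collection, $\T_N(\Omega,\omega)$ is $\KP\Pi_{N+1}$.
At the other end, $\T_N(\mu,0)$ is just $\B+\Rf_{N+1}$. Indeed a failure of
$\Ind(\mu,\Pi_N)$ is a $\Pi_{N+1}$-statement, and it cannot hold in a transitive set.
For $1\leq k<\omega$ we note that
\begin{equation}\label{eq:Lambda}
2^{\mu\cdot m}=\mu^m,\qquad\Lambda(\mu,k)=\sup_{m<\omega}2_k(\mu\cdot m).
\end{equation}

\begin{theorem}\label{th:main}
Let $N\geq1$, $\mu\in\{\omega,\Omega\}$ and $k\leq\omega$. For $\Pi_{N+1}$-formulas
$\chi(u)$ and $A(u)$ the following are equivalent.
\begin{enumerate}
\item[{\rm(1)}] $\T_N(\mu,k)\vdash\chi(u)\to A(u)$.
\item[{\rm(2)}] For some closed term $\alpha<\Lambda(\mu,k)$,
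$\B\vdash V\in RM_N^\alpha[\chi(u)]\to A(u)$.
\item[{\rm(3)}] For some closed term $\alpha<\Lambda(\mu,k)$,
$\B\vdash\forall P\in RM_N^\alpha[\chi(u)]\,(P\models A(u))$.
\end{enumerate}
In particular $\T_N(\mu,k)$ is a $\Pi_{N+1}$-conservative extension of
\[
\B+\{V\in RM_N^\alpha:\alpha<\Lambda(\mu,k)\mbox{ a closed term}\}.
\]
\end{theorem}

Here $u$ counts as a parameter of $\chi$ even if it does not occur in it.
Condition (3) for $\alpha$ gives (2) for $\alpha+1$, since $\lnot A(u)$ would reflect to a
set in $RM_N^\alpha[\chi(u)]$. The implication (1)$\Rightarrow$(3) occupies section
\ref{sect:proof}. The implication (2)$\Rightarrow$(1) follows from the next two statements,
the first of which is essentially in \cite{LMPS}.

\begin{proposition}\label{prp:prog}
$\B+\Rf_{N+1}+\chi$ proves that $V\in RM_N(a;\prec)[\chi]$ is progressive in $a$ along
$\prec$.
\end{proposition}
\bprf
Let $b\prec a$, and assume $V\in RM_N(b;\prec)[\chi]$. Reflect this $\Pi_{N+1}$-statement
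together with $\B$ and the truth of a given $\Pi_N$-sentence. By (\ref{eq:abs}) we obtain
$V\in RM_N(RM_N(b;\prec)[\chi])$.
\eprf

\begin{lemma}\label{lem:lower}
For each closed term $\alpha<\Lambda(\mu,k)$,
$\T_N(\mu,k)\vdash\chi(u)\to V\in RM_N^\alpha[\chi(u)]$.
\end{lemma}
\bprf
If $k=0$, apply Proposition \ref{prp:prog} finitely many times. Otherwise we may assume
$1\leq k<\omega$. Let $\TI(\beta,\Pi_n)$ say that each progressive $\Pi_n$-formula holds of
all notations below $\beta$.

First, $\Ind(\mu,\Pi_n)$ yields $\TI(\mu^m,\Pi_n)$ for each $m$. To pass from $m$ to $m+1$,
let $\vphi$ be progressive, and prove $\forall\delta<\mu^m\vphi(\mu^m\cdot\xi+\delta)$ by
induction on $\xi<\mu$, using $\TI(\mu^m,\Pi_n)$ in the induction step.

Second, $\TI(\beta,\Pi_{n+1})$ yields $\TI(2^\beta,\Pi_n)$ by Gentzen's argument. If
$\vphi\in\Pi_n$ is progressive, then the $\Pi_{n+1}$-formula
\[
\forall\gamma\,(\forall\delta<\gamma\,\vphi(\delta)\to\forall\delta<\gamma+2^\zeta\,\vphi(\delta))
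\]
is progressive in $\zeta$. So it holds for $\zeta=\beta$, and we put $\gamma=0$.

Using the second step $k-1$ times we get $\TI(2_{k-1}(\mu^m),\Pi_{N+1})$ for each $m$.
Now apply (\ref{eq:Lambda}) and Proposition \ref{prp:prog}.
\eprf

The bound $\Lambda(\mu,k)$ can be moved in neither direction.

\begin{proposition}\label{prp:exact}
Suppose that $\T_N(\mu,k)$ is consistent.
\begin{enumerate}
\item For no closed term $\alpha<\Lambda(\mu,k)$ does $\B+(V\in RM_N^\alpha)$ prove all
the $\Pi^0_1$-theorems of $\T_N(\mu,k)$.
\item $\T_N(\mu,k)\not\vdash\forall\alpha<\Lambda(\mu,k)\,(V\in RM_N^\alpha)$.
\end{enumerate}
\end{proposition}
\bprf
Let $S_\alpha:=\B+(V\in RM_N^\alpha)$, a subtheory of $\T_N(\mu,k)$. By (\ref{eq:abs}),
$S_{\alpha+1}$ proves that $S_\alpha$ has a model. The first claim follows by G\"odel's
second incompleteness theorem. If the $\Pi_{N+1}$-sentence in the second claim were
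provable, then by Theorem \ref{th:main} some $S_\alpha$ would prove it. That $S_\alpha$
would prove $S_{\alpha+1}$, and so its own consistency.
\eprf

\begin{cor}\label{cor:classes}
Let $\alpha$ range over the closed terms below $\Lambda(\mu,k)$. Over $\B$:
\begin{enumerate}
\item For $1\leq i\leq N$, the $\Pi_{i+1}$-theorems of $\T_N(\mu,k)$ are axiomatized by the
sentences $V\in RM_i(RM_N^\alpha)$.
\item Its theorems which are Boolean combinations of $\Pi_{N+1}$-sentences are axiomatized
by the sentences $\chi\to V\in RM_N^\alpha[\chi]$, for $\Pi_{N+1}$-sentences $\chi$.
\end{enumerate}
\end{cor}
\bprf
The axioms have the stated complexity, and are provable by Lemma \ref{lem:lower}.
A $\Pi_{i+1}$-theorem holds in all members of some $RM_N^\alpha$ by Theorem
\ref{th:main}(3), while its negation would reflect to one of them. A Boolean combination is
a conjunction of implications $\chi\to A$, to which Theorem \ref{th:main}(2) applies.
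\eprf

The case $N=1$ describes Kripke--Platek set theory itself. Here $P\in RM_1({\cal X})$
simply says that $P=\bigcup({\cal X}\cap P)$.

\begin{cor}
For $1\leq k\leq\omega$, let $\KP_k$ be $\KP\omega$ with Foundation restricted to
$\in$-induction for $\Pi_{k+1}$-formulas. Its $\Pi_2$-theorems are axiomatized over $\B$ by
$V\in RM_1^\alpha$ for the closed terms $\alpha<\Lambda(\Omega,k)$.
\end{cor}
\bprf
It suffices to see that a $\Pi_2$-theorem of $\T_1(\Omega,k)\supset\KP_k$ is provable in
$\KP_k$. Argue in $\KP_k$. For transitive $x$, the inner model $L(x)$ satisfies $\KP_k$.
It also satisfies $\Rf_2$. For if $\forall y\exists z\,\theta$ holds in $L(x)$ with
$\theta\in\Delta_0$, Collection gives a $\Sigma_1$-function sending $\gamma$ to the least
$\gamma'>\gamma$ such that each $y\in L_\gamma(x)$ has a witness in $L_{\gamma'}(x)$, and we
can iterate it $\omega$ times. So the theorem holds in every $L(x)$, and hence in $V$.
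\eprf

Induction for $\Sigma_n$-formulas lies between two of our fragments. We do not determine
its exact consequences.

We now drop the bound on the length. From here to the end of the section we argue in
{\sf ZFC}.

\begin{definition}{\rm
$P\in RM_N^\infty$ iff $P\in RM_N(a;\prec)$ for every $a\in P$ and every $\Sigma_1$-relation
$\prec$ with parameters from $P$ whose interpretation in $P$ is wellfounded.

A \emph{reflecting substructure} of $P$ is a $\Delta_0$-elementary substructure
$K\subset P$, not necessarily transitive or proper, such that $K\models\B+\Rf_{N+1}$.
}\end{definition}

\begin{theorem}\label{th:converse}
Let $N\geq1$. For any good set $P$ the following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $P\in RM_N^\infty$.
\item[{\rm(b)}] Each $\Sigma_{N+1}$ $P$-sentence true in $P$ holds in a reflecting
substructure of $P$.
\end{enumerate}
If $P=L_\kappa$, it is enough in {\rm(a)} to iterate along well orderings which are
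$\Delta_1$ over $L_\kappa$. If moreover $L_\kappa\models$ `every set is countable', then
{\rm(a)} and {\rm(b)} are equivalent to
\begin{enumerate}
\item[{\rm(c)}] $L_\kappa\in RM_{N+1}\cup RM_N(RM_{N+1})$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:least}
The least $\Pi_{N+1}$-reflecting ordinal is the least $\kappa$ with $L_\kappa\in RM_N^\infty$.
\end{cor}

The countability assumption cannot be removed.

\begin{proposition}\label{prp:counter}
For each $N\geq1$ some $L_\kappa$ satisfies {\rm(a)} but not {\rm(c)}.
\end{proposition}

The same method gives a form of Theorem \ref{th:arai} for ambient theories of any strength.

\begin{theorem}\label{th:any}
Let $S$ be any extension of {\sf ZFC}, and $A$ a $\Pi_{N+1}$-sentence. Then $S$ proves that
$A$ holds in all $\Pi_{N+1}$-reflecting sets iff there is a parameter-free p.r.\ relation
$\prec$ such that $S$ proves `there is no infinite $\prec$-descending sequence' and
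\[
\B\vdash\forall a\,(V\in RM_N(a;\prec))\to A.
\]
\end{theorem}

These four statements are proved in section \ref{sect:converse}.

\section{Proof of Theorem \ref{th:main}}\label{sect:proof}

It remains to prove (1)$\Rightarrow$(3), and we may assume $k<\omega$. Put $n=N+k$.

The plan, and the key step in Lemma \ref{lem:elim}, are Arai's \cite{consv}. They go back
to Rathjen \cite{Rathjen94} and to Buchholz's operator controlled derivations
\cite{Buchholz}. We make two changes. The calculus is built over a set, so derivability is
itself a set, and neither a fixed point theory nor an induction schema is needed.
And the cuts are counted exactly: the embedding uses depth at most $n$, and cuts of depth at
most $N$ are never eliminated.

Argue in $\B$. Fix a good set $P$ and $c\in P$ with $P\models\chi(c)$. For finite
$X\subset P$ put
\[
\calk:=\{Q\in P\cup\{P\}:Q\mbox{ is good},\ c\in Q\models\chi(c)\},\quad
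\calh(X):=\bigcap\{Q\in\calk:X\subset Q\}.
\]
The set $\calh(X)$ is transitive, includes $X\cup\{c\}$, and is closed under each p.r.\
function. In particular it contains the closed terms and is closed under the arithmetic of
notations. A \emph{sequent} is a finite set of prenex $P$-sentences, read as a disjunction.

\begin{definition}{\rm
Let $N\leq r<\omega$. The relation $X\vdash^\alpha_r\Gamma$ holds if the notation $\alpha$
and the parameters of the sequent $\Gamma$ lie in $\calh(X)$, and one of the following
applies.
\begin{description}
\item[(Ax)] Each $Q\in\calk$ with $X\subset Q$ satisfies some member of $\Gamma$ of depth
at most $N$.
\item[$(\exists)$] $\exists xG(x)\in\Gamma$, and $X\vdash^\beta_r\Gamma,G(b)$ for some
$b\in\calh(X)$ and $\beta<\alpha$.
\item[$(\forall)$] $\forall xG(x)\in\Gamma$, and for each $b\in P$ there is $\beta<\alpha$
with $X\cup\{b\}\vdash^\beta_r\Gamma,G(b)$.
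\item[(Cut)] $X\vdash^\beta_r\Gamma,C$ and $X\vdash^\beta_r\Gamma,\lnot C$ for some
$\beta<\alpha$ and some $C$ of depth at most $r$.
\item[(Ref)] $F^*(a)\in\Gamma$ with $F\in\Pi_{N+1}$, and $X\vdash^\beta_r\Gamma,F(a)$ for
some $\beta<\alpha$.
\end{description}
The rules $(\exists)$ and $(\forall)$ concern unbounded quantifiers only.
}\end{definition}

The notations in $P$ are ordered like an ordinal. So $\vdash$ is a set, obtained by a
p.r.\ recursion. All inductions on notations below have their quantifiers bounded by sets,
and are available in $\B$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item {\rm(Weakening)} Suppose $X\vdash^\alpha_r\Gamma$, $X\subset\calh(X')$,
$\alpha\leq\alpha'$, $r\leq r'$ and $\Gamma\subset\Gamma'$. If $\alpha'$ and the parameters
of $\Gamma'$ lie in $\calh(X')$, then $X'\vdash^{\alpha'}_{r'}\Gamma'$.
\item {\rm(Inversion)} If $X\vdash^\alpha_r\Gamma,\forall xG(x)$, the depth of
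$\forall xG(x)$ exceeds $N$, and $b\in\calh(X)$, then $X\vdash^\alpha_r\Gamma,G(b)$.
\item {\rm(Reduction)} If $C\in\Sigma_{r+1}$, $X\vdash^\alpha_r\Gamma,\lnot C$ and
$X\vdash^\beta_r\Gamma,C$, then $X\vdash^{\alpha+\beta}_r\Gamma$.
\item {\rm(Cut-elimination)} If $X\vdash^\alpha_{r+1}\Gamma$ with $r\geq N$, then
$X\vdash^{2^\alpha}_r\Gamma$.
\end{enumerate}
\end{lemma}
\bprf
1. By induction on $\alpha$. Each $Q\in\calk$ including $X'$ includes $X$. Hence (Ax) is
preserved, $\calh(X)\subset\calh(X')$, and $X\cup\{b\}\subset\calh(X'\cup\{b\})$.
We use Weakening tacitly from now on.

2. By induction on $\alpha$. A sentence of depth greater than $N$ plays no role in (Ax), and
is not of the form $F^*(a)$. If it is the main formula of a $(\forall)$, apply the induction
hypothesis to the premise for $b$, and use $X\cup\{b\}\subset\calh(X)$. In the other cases
apply the induction hypothesis to the premises and repeat the inference.

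3. By induction on $\beta$. Let $C\equiv\exists xG(x)$. As in 2, the only case to consider is
that $C$ is the main formula of an $(\exists)$, with premise
$X\vdash^{\beta'}_r\Gamma,C,G(b)$. The induction hypothesis gives
$X\vdash^{\alpha+\beta'}_r\Gamma,G(b)$, and Inversion gives
$X\vdash^\alpha_r\Gamma,\lnot G(b)$. Cut on $G(b)$, which has depth $r$.

4. By induction on $\alpha$. A cut of depth $r+1$ with premises of height $\beta<\alpha$ is
replaced by Reduction, and $2^\beta+2^\beta\leq2^\alpha$.
\eprf

The next two lemmas are schemata. The integers they produce depend only on the given finite
proofs, and not on $P$, $c$ or $X$.

\begin{lemma}\label{lem:logic}
Let $r\geq N$, and let $\gamma\geq1$ be a closed term. Let
$C_1(\vec v),\ldots,C_l(\vec v)$ be $\Sigma_{r+1}$-formulas such that
$X\vdash^\gamma_rC_i(\vec b)$ whenever $\vec b\in\calh(X)$. Let $\Gamma(u,\vec w)$ be a
finite set of prenex formulas whose disjunction follows from $\B$, $\chi(u)$ and the
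sentences $\forall\vec v\,C_i$. Then there is an $m<\omega$ such that
$X\vdash^{\gamma\cdot m}_r\Gamma(c,\vec a)$ whenever $\vec a\in\calh(X)$.
\end{lemma}
\bprf
Treat $\Delta_0$-formulas as atomic by introducing predicate letters for them. The defining
axioms of these letters, the equality axioms, $\B$ and $\chi(u)$ can be written as
$\forall\vec x\,G$, where $G$ is prenex of depth at most $N$. For $u=c$ they hold in every
$Q\in\calk$. So their instances $G(\vec b)$ with $\vec b\in\calh(X)$ fall under (Ax).

By Gentzen's midsequent theorem, $\Gamma$ together with finitely many negated axioms
$\exists\vec x\lnot G$ and $\exists\vec v\lnot C_i$ is obtained by quantifier inferences
alone from a tautological set of $\Delta_0$-formulas. Delete from this derivation the negated
axioms, and those of their ancestors in which part of the displayed existential block
remains.

We claim that what is left of the $j$-th line is derivable with height $\gamma\cdot j$, for
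every $X$ and every assignment in $\calh(X)$ which sends $u$ to $c$. The top line $j=0$ falls
under (Ax). An inference with an undeleted main formula becomes $(\exists)$ or $(\forall)$,
where a witness variable not occurring in the conclusion gets the value $\emptyset$.
An inference whose main and minor formulas are both deleted becomes a repetition.
There remain the inferences which remove a minor formula $\lnot G(\vec b)$ or
$\lnot C_i(\vec b)$. The first kind becomes a cut against (Ax). For the second kind,
Reduction gives the height $\gamma\cdot j+\gamma=\gamma\cdot(j+1)$.
\eprf

Taking $l=0$, $\gamma=1$ and $r=N$, we see that the instances of a sequent provable in $\B$
are derivable with a fixed finite height.

\begin{lemma}\label{lem:embed}{\rm(Embedding)}
Suppose $\T_N(\mu,k)\vdash\chi(u)\to A(u)$. Then for some $m<\omega$ we have
$\emptyset\vdash^{\mu\cdot m}_nA(c)$ if $k\geq1$, and $\emptyset\vdash^m_NA(c)$ if $k=0$.
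\end{lemma}
\bprf
We write each reflection or induction axiom used as $\forall\vec v\,C$ with
$C\in\Sigma_{n+1}$. By Lemma \ref{lem:logic} it suffices to derive the instances of $C$ with
cuts of depth at most $n$, within a fixed finite height for reflection and within height
$\mu$ for induction. Recall that no induction axiom is needed if $k=0$.

\medskip\noindent{\bf Case 1}. Reflection.
Let $C(v)\in\Sigma_{n+1}$ be equivalent to $F(v)\to F^*(v)$. The sequents $C(b),F(b)$ and
$C(b),\lnot F^*(b)$ are derivable with a fixed finite height. Apply (Ref) to the first to get
$C(b),F^*(b)$, and cut on the $\Sigma_1$-sentence $F^*(b)$.

\medskip\noindent{\bf Case 2}. Induction.
Here $n\geq2$. Let $\vphi(x)\equiv\forall y\,\sigma(x,y)$ be $\Pi_n$, with further
parameters in $\calh(X)$ suppressed. Write $w_0=\eta$ for the $\Delta_0$-formula `$w$ is a
pair with first coordinate $\eta$'. Let $\tau(\xi,w)\in\Sigma_{n-1}$ be equivalent to
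\[
\lnot\exists\eta\in\xi\,(w_0=\eta)\ \lor\
\exists\eta\exists y\,(w=\la\eta,y\ra\land\sigma(\eta,y)).
\]
Then $\psi(\xi):\equiv\forall w\,\tau(\xi,w)$ is a $\Pi_n$-formula equivalent to
$\forall\eta\in\xi\,\vphi(\eta)$. The induction axiom is the universal closure of a formula
$C(x)\in\Sigma_{n+1}$ equivalent to
\[
x<\mu\to\vphi(x)\lor\exists\xi<\mu\,(\psi(\xi)\land\lnot\vphi(\xi)).
\]
The following sequents are provable in $\B$.
\[
\begin{array}{ll}
{\rm(i)}\ \lnot(\xi<\mu),\ \lnot\psi(\xi),\ \vphi(\xi),\ C(x)\qquad &
{\rm(iv)}\ \lnot\vphi(x),\ C(x)\\
{\rm(ii)}\ \lnot(w_0=\eta),\ \lnot\vphi(\eta),\ \tau(\xi,w) &
{\rm(v)}\ x<\mu,\ C(x)\\
{\rm(iii)}\ \exists\eta\in\xi\,(w_0=\eta),\ \tau(\xi,w) &
\end{array}
\]
Except in (iv), the first member is $\Delta_0$. When it is false it can be removed by a cut
against (Ax). Let $h<\omega$ bound the heights of all these derivations, this cut included,
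and put $d=h+3$.

Let $b\in\calh(X)$. We show by induction on the ordinals $\xi<\mu$ in $\calh(X)$ that
\begin{equation}\label{eq:ind}
X\vdash^{d\cdot(\xi+1)}_nC(b),\vphi(\xi).
\end{equation}
Let $w\in P$. If $w_0=\eta$ for some $\eta\in\xi$, then $\eta\in\calh(X)$ and
$d\cdot(\eta+1)\leq d\cdot\xi$. So the induction hypothesis and (ii) give, by a cut on
$\vphi(\eta)$,
\[
X\cup\{w\}\vdash^{d\cdot\xi+h+1}_nC(b),\tau(\xi,w).
\]
If there is no such $\eta$, the same follows from (iii). Now $(\forall)$ derives
$C(b),\psi(\xi)$ with height $d\cdot\xi+h+2$, and a cut on $\psi(\xi)$ against (i) gives
(\ref{eq:ind}). Both cut formulas have depth $n$.

If $b$ is an ordinal below $\mu$, then (\ref{eq:ind}) for $\xi=b$ and (iv) give $C(b)$ with
height $d\cdot(b+1)+1<\mu$. Otherwise use (v). In both cases $X\vdash^\mu_nC(b)$.
\eprf

\begin{lemma}\label{lem:elim}{\rm(Elimination of (Ref))}
Suppose $X\vdash^\alpha_N\Gamma$, where each member of $\Gamma$ is $\Pi_{N+1}$ or has depth
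at most $N$. Then every $Q\in\calk\cap RM_N^\alpha[\chi(c)]$ with $X\subset Q$ satisfies
some member of $\Gamma$.
\end{lemma}
\bprf
By induction on $\alpha$, for all $X$, $\Gamma$ and $Q$. The premises of any inference again
satisfy the restriction on $\Gamma$. We have $\calh(X)\subset Q$. Moreover, by transitivity of
$<$, $Q\in RM_N^\beta[\chi(c)]$ for each $\beta<\alpha$ in $Q$.

The case (Ax) is immediate. For $(\exists)$ and (Cut), apply the induction hypothesis to $Q$
and the premises. For $(\forall)$, apply it to $Q$ and the premises with $b\in Q$, whose
heights lie in $\calh(X\cup\{b\})\subset Q$.

Finally consider (Ref), with $F^*(a)\in\Gamma$ and premise $X\vdash^\beta_N\Gamma,F(a)$.
Suppose that all members of $\Gamma$ are false in $Q$. Their negations are at most
$\Sigma_{N+1}$, and $Q\in RM_N(RM_N^\beta[\chi(c)])$. So there is a
$Q'\in Q\cap RM_N^\beta[\chi(c)]$ with $X\subset Q'$ in which all members of $\Gamma$ are
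false. Then $Q'\in\calk$ and $a\in\calh(X)\subset Q'$, and the induction hypothesis gives
$Q'\models F(a)$. Thus $Q'$ witnesses $Q\models F^*(a)$, a contradiction.
\eprf

To finish the proof of Theorem \ref{th:main}, assume (1), and take $m$ from Lemma
\ref{lem:embed}. Put $\alpha=m$ if $k=0$, and $\alpha=2_k(\mu\cdot m)$ otherwise. By
(\ref{eq:Lambda}), $\alpha<\Lambda(\mu,k)$. In $\B$, let $P\in RM_N^\alpha[\chi(c)]$, and form
the calculus over $P$ and $c$. Embedding, followed by $k$ applications of Cut-elimination,
gives $\emptyset\vdash^\alpha_NA(c)$. Lemma \ref{lem:elim} with $Q=P$ gives $P\models A(c)$.
This is (3).
\eprf

\section{Proof of Theorem \ref{th:converse}}\label{sect:converse}

Fix a $\Pi_{N+1}$-formula $A(u)\equiv\forall x\,A_0(u,x)$ and a set $d$. We define a tree
which searches for a reflecting substructure in which $A(d)$ fails. Write $\B$ in prenex
$\Pi_2$ form. Let $F_1,F_2,\ldots$ be a p.r.\ list of all prenex $\Pi_j$-formulas with
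$1\leq j\leq N+1$ in the free variables $v_0,v_1,\ldots$, arranged so that those of $F_i$ are
among $v_0,\ldots,v_i$.

\begin{definition}{\rm
A \emph{node} is a sequence $s=\la(a_0,\vphi_0),\ldots,(a_l,\vphi_l)\ra$ of pairs of sets and
sentences with the following properties.
\begin{description}
\item[(N1)] $(a_0,\vphi_0)=(d,\B)$, and $\vphi_1\equiv\lnot A_0(d,a_1)$ if $l\geq1$.
\item[(N2)] Let $1\leq i<l$, and let $F\equiv\forall xG(x)$ be the sentence
$F_i(a_0,\ldots,a_i)$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\vphi_{i+1}\equiv\lnot G(a_{i+1})$.
\item[(ii)] $F$ has depth at most $N$, and $\vphi_{i+1}\equiv F$.
\item[(iii)] $F$ has depth $N+1$, and $\vphi_{i+1}$ is the $\Delta_0$-sentence
`$a_{i+1}$ is transitive, contains $a_0,\ldots,a_i$, and $F^{a_{i+1}}$'.
\end{enumerate}
\item[(N3)] No $\vphi_i$ is a false $\Delta_0$-sentence. If
$\vphi_i\equiv\forall xG(x)$ has positive depth and $b$ is in the transitive closure of
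$\{a_0,\ldots,a_l\}$, then $\lnot G(b)$ is neither a true $\Delta_0$-sentence nor one of
$\vphi_0,\ldots,\vphi_l$.
\end{description}
The relation $\lhd$ on pairs $(s,e)$, where $s$ is a node and $e\in\{0,1\}$, consists of
\[
(s,0)\lhd(s,1),\qquad(t,1)\lhd(s,e)\ \mbox{ if $t$ extends $s$ by one entry}.
\]
The root $\la(d,\B)\ra$ is denoted by $s_0$.
}\end{definition}

The relation $\lhd$ is p.r.\ in $d$. For $i\geq1$, each $\vphi_i$ is $\Pi_j$ for some
$j\leq N$. Say that $Q$ \emph{realizes} $s$ if $Q$ contains all the $a_i$ and satisfies all the
$\vphi_i$. In that case $s\in Q$, and (N3) holds automatically.

The next lemma makes no assumption of wellfoundedness. An induction on the sets $Q$ takes the
place of induction on the tree.

\begin{lemma}\label{lem:sound}
$\B$ proves: if $P\in RM_N((s_0,1);\lhd)$, then $P\models A(d)$. Here $P$ may be a good set or
$V$. The same holds for any $\Sigma_1$-relation which provably includes $\lhd$.
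\end{lemma}
\bprf
We claim that if $s$ is a node with $l\geq1$, then no set $Q\in RM_N((s,1);\lhd)$ realizes $s$.
Otherwise take a counterexample $(Q,s)$ with $Q$ $\in$-minimal. As $(s,0)\lhd(s,1)$, there is a
$Q'\in Q\cap RM_N((s,0);\lhd)$ which realizes $s$. Let $F$ be $F_l(a_0,\ldots,a_l)$.

If $F$ is false in some $R\in\{Q,Q'\}$, then $R$ realizes an extension $t$ of $s$ by clause (i).
Otherwise $F$ is true in both. Then $R:=Q$ realizes an extension $t$ of $s$, either by clause
(ii) or by clause (iii) with $a_{l+1}=Q'$.

In each case $R\in RM_N((s,e);\lhd)$ for some $e$, and $R\models(t,1)\lhd(s,e)$. So some
$Q''\in R\cap RM_N((t,1);\lhd)$ realizes $t$. Since $Q''\in Q$, this contradicts the minimality
of $Q$. The claim is proved.

Now suppose $P\models\lnot A_0(d,a_1)$, and let $t$ extend $s_0$ by $(a_1,\lnot A_0(d,a_1))$.
Then $t$ is a node and $(t,1)\lhd(s_0,1)$. So some $Q\in P\cap RM_N((t,1);\lhd)$ realizes $t$,
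against the claim. The argument used only positive instances of $\lhd$, which gives the last
assertion.
\eprf

\begin{lemma}\label{lem:complete}
If there is an infinite $\lhd$-descending sequence of elements of $P$, then $P$ has a reflecting
substructure $K$ with $d\in K\models\lnot A(d)$.
\end{lemma}
\bprf
The sequence determines an infinite branch $\la(a_i,\vphi_i):i<\omega\ra$. Put
$K=\{a_i:i<\omega\}\subset P$ and $\Phi=\{\vphi_i:i<\omega\}$. By (N2):
\begin{quote}
$(*)$\quad For each $\Pi_j$ $K$-sentence $F\equiv\forall xG(x)$ with $1\leq j\leq N$, either
$F\in\Phi$ or $\lnot G(b)\in\Phi$ for some $b\in K$.
\end{quote}

First, $K$ is $\Delta_0$-elementary in $P$. For suppose that a $\Delta_0$ $K$-sentence
$\exists x\in a\,\theta(x)$ is true. By (N3), $\forall x\lnot(x\in a\land\theta(x))$ is not in
$\Phi$. So by $(*)$ we have $(b\in a\land\theta(b))\in\Phi$ for some $b\in K$, and this sentence
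is true by (N3). Thus the Tarski--Vaught test for bounded formulas is met.

Next we show by induction on the depth $j$ that each member of $\Phi$ holds in $K$. For $j=0$
use (N3) and elementarity. Let $\forall xG(x)\in\Phi$ have depth $j\geq1$, and let $b\in K$.
If $j=1$, then $G(b)$ is true by (N3). If $j\geq2$, then $\lnot G(b)\equiv\forall yH(y)$ has
depth $j-1\leq N$, and it is not in $\Phi$ by (N3). By $(*)$, $\lnot H(b')\in\Phi$ for some
$b'\in K$. This holds in $K$ by the induction hypothesis, so $K\models G(b)$.

In particular $K\models\B\land\lnot A(d)$. Finally let $F(a)$ be a $\Pi_{N+1}$ $K$-sentence true
in $K$. Then $F(a)$ is $F_i(a_0,\ldots,a_i)$ for some $i$ with $a\in\{a_0,\ldots,a_i\}$.
Clause (i) cannot apply at $i$, since $\vphi_{i+1}$ holds in $K$. So clause (iii) applies, and
$a_{i+1}$ witnesses $K\models F^*(a)$.
\eprf

\noindent{\bf Proof} of Theorem \ref{th:converse}.

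(a)$\Rightarrow$(b). After coding the parameters into one, write the given sentence as
$\lnot A(d)$. By Lemma \ref{lem:sound}, $P\notin RM_N((s_0,1);\lhd)$. By (a), $\lhd$ is not
wellfounded on $P$, and Lemma \ref{lem:complete} applies.

(b)$\Rightarrow$(a). Let $\prec$ be $\Sigma_1$ and wellfounded on $P$, and suppose
$P\notin RM_N(a;\prec)$. By (\ref{eq:abs}) and (b), the $\Sigma_{N+1}$-sentence
$V\notin RM_N(a;\prec)$ holds in a reflecting substructure $K$. As $\Sigma_1$-formulas persist
from $K$ to $P$, the interpretation of $\prec$ in $K$ is wellfounded. Proposition
\ref{prp:prog}, applied in $K$, now gives $K\models V\in RM_N(a;\prec)$, a contradiction.

Let $P=L_\kappa$. Order the nodes by the Kleene--Brouwer ordering induced by $<_L$, and order the
pairs $(s,e)$ lexicographically. The result is a $\Sigma_1$-relation which includes $\lhd$, and
which is a $\Delta_1$ linear ordering over $L_\kappa$. It is a well ordering if $\lhd$ is
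wellfounded on $L_\kappa$. By the last assertion of Lemma \ref{lem:sound}, it can replace $\lhd$
in the proof of (a)$\Rightarrow$(b).

(c)$\Rightarrow$(b) is clear, with $K=P$ or $K\in P$ transitive.

(b)$\Rightarrow$(c). Assume that every set is countable in $L_\kappa$, and that
$L_\kappa\notin RM_{N+1}$.

\medskip\noindent{\bf Case 1}. $N\geq2$.
Let a $\Pi_N$-sentence be true in $L_\kappa$. Apply (b) to its conjunction with the
$\Pi_2$-sentences $V=L$ and `every nonempty set is the range of a function on $\omega$'.
The resulting $K$ includes $\omega$, and is closed under the evaluation of functions by
$\Delta_0$-elementarity. So $K$ is transitive, and $K=L_\pi\in RM_{N+1}$ for some
$\pi\leq\kappa$. By assumption $\pi\neq\kappa$, so $K\in L_\kappa$.
Hence $L_\kappa\in RM_N(RM_{N+1})$.

\medskip\noindent{\bf Case 2}. $N=1$.
Given $\gamma<\kappa$, take a reflecting substructure $K$ containing a map from $\omega$ onto
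$\gamma+1$. Then $\gamma+1\subset K$. The transitive collapse of $K$ is admissible, so its height
$\pi$ is an admissible ordinal with $\max(\gamma,\omega)<\pi\leq\kappa$. For admissible
$\pi>\omega$ we have $L_\pi\in RM_2$ by \cite{RA}. Hence $\pi<\kappa$. As $\gamma$ was
arbitrary, $L_\kappa\in RM_1(RM_2)$.
\eprf

\noindent{\bf Proof} of Corollary \ref{cor:least}.
If $L_\pi\in RM_{N+1}$, then (b) holds with $K=L_\pi$. Conversely let
$L_\kappa\in RM_N^\infty$. By (b) it has a reflecting substructure, which for $N\geq2$ may be
taken to satisfy $V=L$. The collapse of this substructure has some height $\pi\leq\kappa$.
If $N\geq2$ the collapse is $L_\pi$, and if $N=1$ then $\pi>\omega$ is admissible.
In both cases $L_\pi\in RM_{N+1}$.
\eprf

\noindent{\bf Proof} of Proposition \ref{prp:counter}.
Work in $L$. Let $\rho=\omega_1$, and let $\pi>\rho$ be least with $L_\pi\in RM_{N+1}$.
No $L_\eta$ with $\rho<\eta<\pi$ is $\Sigma_1$-elementary in $L_\pi$. Otherwise, for any $F(a)$
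true in $L_\eta$, the $\Sigma_1$-sentence $F^*(a)$ would pass from $L_\pi$ to $L_\eta$, and we
would have $L_\eta\in RM_{N+1}$.

Now $L_\eta$ is $\Sigma_1$-elementary in the admissible set $L_\pi$ for each uncountable cardinal
$\eta$ of $L_\pi$. So $\rho$ is the largest cardinal of $L_\pi$. Hence the $\Sigma_1$-hull of
$\rho+1$ in $L_\pi$ is transitive, and must be all of $L_\pi$. Thus a countable subset of $L_\pi$
is the image of a countable subset of $L_\rho$ under a $\Sigma_1$ Skolem function. The latter
subset lies in $L_\rho$, so by admissibility the former lies in $L_\pi$.

In particular $L_\pi$ contains its countable elementary substructures. It therefore satisfies
\begin{quote}
$\Theta$:\quad each true $\Pi_N$-sentence with parameters holds in some set $K$ which is
$\Delta_0$-elementary in $V$ and satisfies $\B+\Rf_{N+1}$.
\end{quote}
The conditions on $K$ are p.r., so $\Theta$ is $\Pi_{N+1}$. Reflect $\Theta\land\B\land V=L$ with
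the parameter $\rho$, to get $L_\kappa\models\Theta$ with $\rho<\kappa<\pi$. Then (b) holds for
$L_\kappa$, in $V$ as well as in $L$, and so does (a).

If (c) held, there would be an $\eta$ with $\rho<\eta\leq\kappa$ and $L_\eta\in RM_{N+1}$.
To see this, reflect $V=L$ with the parameter $\rho$ when $N\geq2$, and take the height of an
admissible set containing $\rho$ when $N=1$. This contradicts the choice of $\pi$.
\eprf

\noindent{\bf Proof} of Theorem \ref{th:any}.
Suppose that $\prec$ is as stated. In $S$, Proposition \ref{prp:prog} shows that each
$P\in RM_{N+1}$ satisfies $\forall a\,(V\in RM_N(a;\prec))$, and hence $A$.

Conversely, take for $\prec$ the relation $\lhd$ defined from $A$ and $d=\emptyset$. The required
implication is provable in $\B$ by Lemma \ref{lem:sound}. An infinite $\lhd$-descending sequence
lies in some good set. By Lemma \ref{lem:complete} and transitive collapse, it would yield a
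$\Pi_{N+1}$-reflecting set in which $A$ fails. So if $S$ proves that $A$ holds in all such sets,
then $S$ proves that there is no such sequence.
\eprf

\end{document}
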